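\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bM}{{\mathbb{M}}}
\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cN}{{\mathcal{N}}}
\newcommand{\cR}{{\mathcal{R}}}
\newcommand{\cW}{{\mathcal{W}}}

\begin{document}

\title{The Dimension of Transitive Spaces of Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davidson, Marcoux and Radjavi showed that the least dimension of a
$k$-transitive space of complex $m\times n$ matrices is $k(m+n-k)$.
We give a short proof which needs no algebraic geometry.
The lower bound comes from minimizing a distance and averaging one
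inequality over four points.
The argument also shows that, in suitable orthonormal bases, $k$ rows and
$k$ columns of an element of such a space may be prescribed at will.
\end{abstract}

\maketitle

Let $\bM_{mn}$ denote the complex $m\times n$ matrices, and let
$1\le k\le\min\{m,n\}$.
A subspace $\cL$ of $\bM_{mn}$ is called \emph{$k$-transitive} if every
linearly independent $k$-tuple in $\bC^n$ can be carried to every $k$-tuple in
$\bC^m$ by some member of $\cL$.
Davidson, Marcoux and Radjavi \cite[Theorem~1.2]{DMR} proved that the smallest
such subspace has dimension $k(m+n-k)$, extending the case $k=1$ due to
Azoff \cite{Az}.
The purpose of this note is to prove their theorem using only linear algebra
and the compactness of a sphere.

The difficult half is the lower bound.
In \cite{DMR} it is deduced from two facts of algebraic geometry: the formula
for the dimension of the variety of matrices of rank at most $k$, and the
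theorem that projective varieties of complementary dimensions must meet.
Cubitt, Montanaro and Winter \cite{CMW} prove an equivalent statement from the
same two facts.
Forms of the result also occur in the work of Eisenbud \cite{Eis} and
Roth \cite{Roth} and, for $k=1$, of Wallach \cite{Wal} and
Parthasarathy \cite{Par}.
All of the earlier proofs that we know for general $k$ depend on the dimension
theory of varieties or on algebraic topology.
Here a nearest point argument produces a \emph{linear} subspace of dimension
$k(m+n-k)$ which meets the pre-annihilator of $\cL$ only in $0$.
After that, one just counts dimensions of vector spaces.

The devices used in this argument have precedents.
Multiplication by $i$ reverses the sign of a complex quadratic term, and
Andreotti and Frankel \cite{AF} exploited this for the distance to a complex
submanifold.
Averaging over roots of unity at an extremal point is familiar from elementary
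proofs of the Gelfand--Mazur Theorem \cite{Kam}.
Closest to our setting, Sarbicki \cite{Sar} uses the subspace called $\cW$
below to study Hermitian forms which are non-negative on the matrices of rank
at most $k$; second order conditions at the zeros of such forms are examined
for $k=1$ in \cite{HHMS}.
We have not seen the dimension bound itself proved in this way.

To attain the bound, the papers \cite{DMR,CMW} assemble a space one diagonal at
a time from Vandermonde matrices.
We use the multiples of $(x-y)^k$ instead, so that the dimension is evident.
This space is classical, being a sum of Clebsch--Gordan components.
It appears in the present context in Bhat \cite{Bhat} for $k=1$ and in Bag and
Dey \cite{BD} for $k=2$.

Like \cite{DMR}, we work with the pre-annihilator
\[
 \cL_\perp=\{T\in\bM_{nm} : \Tr(AT)=0 \text{ for all } A\in\cL\}
\]
and with Azoff's criterion \cite{Az}: \emph{$\cL$ is $k$-transitive exactly when
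every non-zero element of $\cL_\perp$ has rank greater than $k$.}
To see this, note that $k$-transitivity means that $\cL X=\bM_{mk}$ for each
$X\in\bM_{nk}$ of rank $k$.
This fails for a given $X$ if and only if some non-zero $Y\in\bM_{km}$
satisfies $\Tr(AXY)=0$ for all $A\in\cL$.
The products $XY$, with $\rank X=k$ and $Y\ne0$, are precisely the non-zero
elements of $\bM_{nm}$ of rank at most $k$.

\section{Dimension}

Azoff's criterion leads us to ask how large a space of matrices can be if its
non-zero elements all have rank greater than $k$.
The two lemmas below answer this question.
Throughout, $\|\cdot\|$ is the Hilbert--Schmidt norm and $\cR_k$ is the set of
matrices in $\bM_{mn}$ of rank at most $k$.
This set is invariant under scalar multiplication, and it is closed because it
is defined by the vanishing of minors.

\begin{lem}\label{L:bound}
If $\cN$ is a subspace of $\bM_{mn}$ with $\cN\cap\cR_k=\{0\}$, then
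$\dim\cN\le(m-k)(n-k)$.
\end{lem}

\begin{proof}
We may assume that $\cN\ne\{0\}$.
The unit sphere of $\cN$ is compact and disjoint from $\cR_k$.
So the distance $\delta$ between these two sets is positive, and
$\delta=\|T-R\|$ for some unit vector $T\in\cN$ and some $R\in\cR_k$.
By homogeneity,
\begin{equation}\label{E:min}
 \|T'-R'\|\ge\delta\|T'\|
 \quad\text{for all } T'\in\cN \text{ and } R'\in\cR_k .
\end{equation}

The rank of $R$ is exactly $k$.
Otherwise we could take an entry where $R$ differs from $T$ and change it to
agree with $T$.
This raises the rank by at most one, and so gives a point of $\cR_k$ closer
to $T$.
Thus $R=UV$, where $U\in\bM_{mk}$ and $V\in\bM_{kn}$ have rank $k$.
Set
\[
 \cW=\{AV+UB : A\in\bM_{mk},\ B\in\bM_{kn}\}.
\]
In bases for which $U=\left[\begin{smallmatrix}I_k\\0\end{smallmatrix}\right]$
and $V=\begin{bmatrix}I_k&0\end{bmatrix}$, this is the space of all matrices
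supported on the first $k$ rows and the first $k$ columns.
Hence $\cW$ has codimension $(m-k)(n-k)$, and it suffices to show that
$\cN\cap\cW=\{0\}$.

Suppose that $S=AV+UB$ lies in $\cN$.
For $z\in\bC$, apply \eqref{E:min} to
\[
 T'=T+zS \quad\text{and}\quad R'=(U+zA)(V+zB)=R+zS+z^2AB .
\]
The terms $zS$ cancel in $T'-R'$, leaving
\[
 \|(T-R)-z^2AB\|^2\ge\delta^2\|T+zS\|^2 .
\]
Expand both sides and average over $z=t,\,it,\,-t,\,-it$, where $t>0$.
Since $z$ and $z^2$ both have average $0$, the cross terms disappear and
\[
 \delta^2+t^4\|AB\|^2\ge\delta^2+\delta^2t^2\|S\|^2 .
\]
So $\delta\|S\|\le t\|AB\|$ for every $t>0$.
Therefore $S=0$.
\end{proof}

\begin{lem}\label{L:example}
There is a subspace $\cN$ of $\bM_{mn}$ of dimension $(m-k)(n-k)$ with
$\cN\cap\cR_k=\{0\}$.
\end{lem}

\begin{proof}
Index rows and columns from $0$, and identify $T=[t_{ij}]$ with the polynomial
\[
 p(x,y)=\sum_{i,j}t_{ij}x^iy^j=\sum_j f_j(x)y^j .
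\]
The polynomials $f_j$ represent the columns of $T$, so their span has dimension
$\rank T$.
Let
\[
 \cN=\{(x-y)^k g(x,y) : \deg_x g<m-k,\ \deg_y g<n-k\},
\]
a space of dimension $(m-k)(n-k)$.

Given a non-zero $p\in\cN$, write $p=(x-y)^sq$ with $s$ as large as possible.
Then $s\ge k$.
As $x-y$ does not divide $q$, there is an $a\in\bC$ with $q(a,a)\ne0$.
For $0\le l\le s$, the polynomial $h_l(x)=(\partial_y^{\,l}p)(x,a)$ is a linear
combination of the $f_j$.
By the product rule,
\[
 h_l(x)\equiv\frac{(-1)^l\,s!}{(s-l)!}\,(x-a)^{s-l}q(x,a)
 \pmod{(x-a)^{s-l+1}} .
\]
Thus $h_l$ vanishes at $a$ to order exactly $s-l$.
These orders are distinct, so $h_0,\dots,h_s$ are linearly independent and
$\rank T\ge s+1>k$.
\end{proof}

\begin{thm}[Davidson--Marcoux--Radjavi]\label{T:main}
For $1\le k\le\min\{m,n\}$, the least dimension of a $k$-transitive subspace of
$\bM_{mn}$ is $k(m+n-k)$.
\end{thm}

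\begin{proof}
The map $\cL\mapsto\cL_\perp$ is a bijection from the subspaces of $\bM_{mn}$
onto those of $\bM_{nm}$, and $\dim\cL=mn-\dim\cL_\perp$.
By Azoff's criterion and the two lemmas, applied in $\bM_{nm}$, the largest
value of $\dim\cL_\perp$ for a $k$-transitive $\cL$ is $(m-k)(n-k)$.
Finally, $mn-(m-k)(n-k)=k(m+n-k)$.
\end{proof}

\begin{eg}
The theorem is false for real scalars.
The span of $I_2$ and a rotation through a right angle is transitive on $\bR^2$
and has dimension $2$, rather than at least $3$.
The only step above which is unavailable over $\bR$ is the choice $z=\pm it$ in
Lemma~\ref{L:bound}.
\end{eg}

\section{Rows and Columns}

The number $k(m+n-k)$ counts the positions in the union of $k$ rows and $k$
columns.
The proof of Lemma~\ref{L:bound} accounts for this.

\begin{cor}\label{C:free}
Let $\cL\subset\bM_{mn}$ be $k$-transitive.
There are orthonormal bases of $\bC^n$ and $\bC^m$ in which every choice of
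entries for the first $k$ rows and the first $k$ columns is realized by an
element of $\cL$.
This element is unique if $\cL$ has minimal dimension.
\end{cor}

\begin{proof}
We may assume that $\cL_\perp\ne\{0\}$.
Apply the proof of Lemma~\ref{L:bound} to $\cN=\cL_\perp\subset\bM_{nm}$.
Choose orthonormal bases of $\bC^n$ and $\bC^m$ whose first $k$ vectors span
the ranges of $U$ and $V^*$ respectively.
Then $\cW$ consists of the matrices supported on the first $k$ rows and
columns.
So the equation $\cL_\perp\cap\cW=\{0\}$ says that no non-trivial linear
relation among the entries in the first $k$ rows and columns holds throughout
$\cL$.
Hence the map which reads off these entries takes $\cL$ onto
$\bC^{k(m+n-k)}$.
It is a bijection when $\dim\cL=k(m+n-k)$.
\end{proof}

\begin{eg}
The space in Lemma~\ref{L:example} is spanned by polynomials
$(x-y)^kx^iy^j$, and pairing a matrix with one of these computes a $k$th
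difference along an antidiagonal.
So the corresponding minimal $k$-transitive space consists of the matrices
whose entries along each antidiagonal are given by a polynomial of degree less
than $k$ in the row index.
For $k=1$ these are the Hankel matrices.
Reversing the order of the columns turns them into the Toeplitz matrices, for
which the first row and column are free, as in Corollary~\ref{C:free}.
\end{eg}

\end{document}
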